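\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tto}{\twoheadrightarrow}
\newcommand{\mto}{\mathrel{\ooalign{$\longrightarrow$\cr\hidewidth$\circ$\hidewidth\cr}}}
\newcommand{\mfrom}{\mathrel{\ooalign{$\longleftarrow$\cr\hidewidth$\circ$\hidewidth\cr}}}
\newcommand{\pto}{\rightrightarrows}
\newcommand{\pfrom}{\leftleftarrows}
\newcommand{\conv}{\leftrightarrow^{*}}

\begin{document}

\title{Confluence by Hot-Decreasingness Revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hirokawa, Nagele, van Oostrom and
Oyamaguchi that left-linear hot-decreasing term rewrite systems are
confluent. The proof removes a \emph{deepest} redex from a peak of
multisteps, whether or not that redex takes part in an overlap. The
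remaining redexes then keep their positions, so neither residuals nor a
lattice of overlaps are needed.

\keywords{Term rewriting \and Confluence \and Multisteps.}
\end{abstract}

\section{Introduction}

We give an elementary proof of the hot-decreasingness theorem of Hirokawa,
Nagele, van Oostrom and Oyamaguchi~\cite[Theorem~2]{HNOO}. For left-linear
term rewrite systems (TRSs), that theorem unifies the criterion of Knuth and
Bendix~\cite{KB}, parallel and development closedness~\cite{Huet,vO97}, and
a form of rule labelling~\cite{vO08}. Section~\ref{sec:prelim} sets up
multisteps as sets of redexes, and Section~\ref{sec:hot} proves the theorem
in its original generality. The only confluence result used there is the
decreasing diagrams theorem, on which~\cite{HNOO} also rests.
Section~\ref{sec:cpcs} is an independent supplement on the other criterion
of~\cite{HNOO}.

The original proof first decomposes a peak of multisteps until it is
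critical or free of overlap, and in the critical case resolves an innermost
\emph{overlap}. For this it represents multisteps by second-order
let-expressions, shows that their patterns form a distributive lattice, and
derives horizontal and vertical decomposition lemmas. Peaks without overlap
are closed by residual theory. We select a deepest \emph{redex} instead.
Nothing is contracted beneath it, so only two cases arise. Either both
multisteps can be cut at its position, and the part cut off is a single step
or an overlay; or it lies inside a pattern of the other multistep, and that
one pattern can be replaced while all others stay where they are. The first
case also disposes of peaks without overlap. In the second, the overlap
decreases by an inclusion between sets of positions. Moreover, we replace
sets of labels and their multiset order by two ordinal bounds, which stay
fixed during the induction.

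Several ingredients are inherited. Induction on the amount of overlap, with
the outer redex replaced by the step that closes a critical pair, is due to
Huet~\cite{Huet} and, for multisteps, to van Oostrom~\cite{vO97}. Combining
it with the composition of diagrams by substitution is due to~\cite{HNOO}.
Conversions below a term go back to Winkler and Buchberger~\cite{WB}. Rule
labelling of multisteps was studied by Felgenhauer~\cite{Felg}, and Shintani
and Hirokawa~\cite{SH} label parallel steps by upper bounds on rule labels.
We know of no earlier proof of the full theorem other than that
in~\cite{HNOO}. Its special case of development closedness was formalised by
Kohl and Middeldorp~\cite{KM}, using proof terms and their residuals.

For the basic notions of term rewriting we refer to~\cite{BN,Terese}. As
usual, left-hand sides are not variables and rules introduce no variables.
Throughout, $\R$ is a left-linear TRS, possibly infinite.

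\section{Preliminaries on decreasingness and multisteps}
\label{sec:prelim}

\subsubsection{Decreasingness}
Let $(\to_L)_{L\in I}$ be a family of relations, not necessarily disjoint,
and let $I$ carry a well-founded strict order. The subscript ${<}L$ admits
all labels below $L$, and ${<}L,K$ all labels below $L$ or below $K$.

\begin{theorem}[\textnormal{\cite{vO94,vO08}}]\label{thm:dd}
The union of the family is confluent if every peak
$s\leftarrow_L t\to_K u$ satisfies
\begin{equation}\label{eq:dd}
 s\;\conv_{<L}\cdot\to^{=}_{K}\cdot\conv_{<L,K}\cdot
 \leftarrow^{=}_{L}\cdot\conv_{<K}\;u .
\end{equation}
\end{theorem}

\subsubsection{Multisteps}
Positions are ordered by the prefix order $\le$. A \emph{redex} of a term
$t$ is a pair $\phi=(p,\ell\to r)$ of a position and a rule such that $t|_p$
is an instance of $\ell$. Its \emph{pattern} is
\[ [\phi]=\{\,po\mid o\text{ is a function position of }\ell\,\}. \]
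By left-linearity, whether $\phi$ is a redex of $t$ depends only on the
symbols of $t$ at $[\phi]$. We say that $\phi$ \emph{crosses} $q$ if
$q\in[\phi]$ and $q\ne p$. Since function positions are closed under
prefixes,
\begin{equation}\label{eq:convex}
 \text{if $p\not\ge q$ and $\phi$ does not cross $q$, then $[\phi]$ has no
 position $\ge q$.}
\end{equation}
Two redexes \emph{overlap} if their patterns meet. If one of them is at the
root, their peak is a substitution instance of a critical peak, by the
definition of the latter via most general unifiers. As in~\cite{HNOO}, the
overlay of a rule with itself counts as critical.

A \emph{multistep} from $t$ is a set $\Phi$ of redexes of $t$ with pairwise
disjoint patterns. We write $[\Phi]$ for the union of these patterns and
$p\Phi$ for $\Phi$ with $p$ prefixed to all positions. We say that $\Phi$
crosses $q$ if one of its redexes does. We write $\Phi\colon t\mto s$ if
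contracting the redexes of $\Phi$ bottom-up yields $s$.
By~\eqref{eq:convex}, each contraction leaves the remaining redexes in
place. The result does not depend on the bottom-up order chosen, as steps at
parallel positions commute. Clearly
${\to_\R}\subseteq{\mto}\subseteq{\tto_\R}$.

\begin{lemma}\label{lem:multi}
Let $\Phi\colon t\mto s$.
\begin{enumerate}
\item If $\Phi_x\colon x\sigma\mto x\tau$ for all variables $x$, then adding
 to $\Phi$ the set $p\Phi_x$, for each occurrence $t|_p=x$ of a variable,
 gives a multistep $t\sigma\mto s\tau$.
\item If $\Phi$ does not cross the position $q$ of $t$, and $x$ is fresh,
 then $\Phi$ can be \emph{cut} at $q$: we have $\Phi=\Phi_0\cup q\Phi_1$
 with $\Phi_0\colon t[x]_q\mto s_0$, $\Phi_1\colon t|_q\mto s_1$ and
 $s=s_0[x:=s_1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first item the patterns are disjoint. Contracting the added redexes
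first gives $t\tau$, from where the $\tau$-instance of the reduction for
$\Phi$ leads to $s\tau$. In the second, let $q\Phi_1$ consist of the redexes
at positions $\ge q$. The others are redexes of $t[x]_q$
by~\eqref{eq:convex}, and the first item gives the equation for $s$. \qed
\end{proof}

In particular, $\mto$ is the usual multistep relation: the least reflexive
relation that is compatible with function symbols and has
$\ell\sigma\mto r\tau$ whenever $\ell\to r\in\R$ and $x\sigma\mto x\tau$ for
all $x$.

\section{Confluence by removing deepest redexes}
\label{sec:hot}

We begin with the criterion as defined in~\cite{HNOO}.

\begin{definition}\label{def:hot}
Let $\C\subseteq\R$ be terminating, and let $\lambda$ map $\R-\C$ into a set
with a well-founded order $\succ$. The \emph{hot label} of a multistep from
$t$ is the term $t$ if all its rules are in $\C$. Otherwise it is the set of
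maximal $\lambda$-values of its rules outside $\C$. Terms are compared by
$\to_\C^+$, sets by the multiset extension of $\succ$, and every set is
above every term.

The TRS $\R$ is \emph{hot-decreasing} if, for some such $\C$, $\lambda$ and
$\succ$, each critical peak $s\leftarrow_L t\to_K u$ is closed by a
conversion of hot-labelled multisteps of shape~\eqref{eq:dd}, and moreover
by one of shape
\begin{equation}\tag{oi}
 s\;\conv_{<L}\cdot\mfrom_{\le L}\;u
\end{equation}
if the left step is at the root and the right step is not.
\end{definition}

\begin{theorem}[\textnormal{\cite[Theorem~2]{HNOO}}]\label{thm:hot}
Every left-linear hot-decreasing TRS is confluent.
\end{theorem}

The following system will serve to illustrate the proof.

\begin{example}\label{ex:run}
Consider the rules
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
 \rho_1\colon f(g(x))\to h(k(x)) & \rho_3\colon f(x)\to h(x) &
 \rho_5\colon a\to g(a)\\
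 \rho_2\colon g(x)\to i(x) & \rho_4\colon i(x)\to k(x)
\end{array}
\]
with $\C=\{\rho_2\}$ and $\lambda$ constant. Up to symmetry there are two
non-trivial critical peaks, both from $f(g(x))$. The one between $\rho_1$
and $\rho_2$ is closed by the multistep $h(k(x))\mfrom f(i(x))$, as (oi)
allows. The overlay of $\rho_1$ and $\rho_3$ is closed by
$h(k(x))\leftarrow_{\rho_4}h(i(x))\leftarrow_{\rho_2}h(g(x))$. So the TRS is
hot-decreasing.
\end{example}

For the rest of this section let $\R$ be hot-decreasing. Give the rules of
$\C$ \emph{rank} $0$, and any other rule $\rho$ rank $1+\eta$, where $\eta$
is the ordinal height of $\lambda(\rho)$ under $\succ$. We let
$\alpha,\beta$ range over $0$ and the ranks of rules, and write
$\mto_\alpha$ for multisteps whose rules all have rank at most $\alpha$. The
next definition says which conversions count as smaller than such a
multistep from $t$.

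\begin{definition}
For $\alpha>0$, let $s\approx_\alpha^t v$ mean that $s\conv v$ by rules of
rank below $\alpha$; here $t$ plays no role. Let $s\approx_0^t v$ mean that
$t\tto_\C s$, and that $s\conv_\C v$ by steps whose sources $w$ satisfy
$t\to_\C^+w$.
\end{definition}

All terms on a conversion $s\approx_0^t v$ are $\C$-reducts of $t$. The
following properties are therefore immediate.
\begin{description}
\item[(E1)] $\approx_\alpha^t$ is symmetric and transitive, and
 $t\mto_\alpha s$ implies $s\approx_\alpha^t s$.
\item[(E2)] ${\approx_\alpha^t}\subseteq{\approx_\beta^t}$ if
 $\alpha\le\beta$, and ${\approx_0^{t'}}\subseteq{\approx_0^t}$ if
 $t\tto_\C t'$.
\end{description}
Like multisteps, these conversions compose by substitution. For $\alpha=0$
the argument is the one used within the proof of~\cite[Lemma~7]{HNOO}.

\begin{lemma}\label{lem:conv}
If $s\approx_\alpha^t v$, and $x\tau\approx_\alpha^{x\sigma}x\mu$ for all
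variables $x$, then $s\tau\approx_\alpha^{t\sigma}v\mu$.
\end{lemma}
\begin{proof}
Convert $s\tau$ to $v\tau$ by instantiating the first conversion, and then
$v\tau$ to $v\mu$, one variable occurrence of $v$ at a time. This uses no
new rules, which settles $\alpha>0$. Let $\alpha=0$. Then
$t\sigma\tto_\C s\tau$. A step in the first phase has a source $w\tau$ with
$t\to_\C^+w$, so $t\sigma\to_\C^+w\sigma\tto_\C w\tau$. The source of a step
in the second phase arises from $v$ by replacing each occurrence of a
variable $x$ by a $\C$-reduct of $x\sigma$, a proper one at the occurrence
being converted. It is thus a proper $\C$-reduct of $v\sigma$, hence of
$t\sigma$. \qed
\end{proof}

The diagrams we construct have the following shape, where
$\gamma=\max(\alpha,\beta)$:
\[
 s\bowtie_{\alpha\beta}^t u \quad\text{iff}\quad
 s\;\approx_\alpha^t\cdot\mto_\beta\cdot\approx_\gamma^t\cdot
 \mfrom_\alpha\cdot\approx_\beta^t\;u .
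\]
Applying Lemma~\ref{lem:multi}(1) or Lemma~\ref{lem:conv} to each of the
five factors shows:
\begin{equation}\label{eq:compose}
 \text{if $s\bowtie_{\alpha\beta}^t u$, and
 $x\tau\bowtie_{\alpha\beta}^{x\sigma}x\mu$ for all $x$, then
 $s\tau\bowtie_{\alpha\beta}^{t\sigma}u\mu$.}
\end{equation}
Hot-decreasingness is used only through the next lemma, which translates it
into this notation.

\begin{lemma}\label{lem:critical}
Let $s\leftarrow t\to u$ contract overlapping redexes, the left one at the
root and of rank at most $\alpha$, the right one of rank at most $\beta$.
\begin{enumerate}
\item If the right one is at the root too, then
 $s\bowtie_{\alpha\beta}^t u$.
\item Otherwise $s\approx_\alpha^t\cdot\mfrom_\alpha u$, and $t\tto_\C u$ if
 $\alpha=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The conclusions are preserved by instantiation (Lemmas~\ref{lem:multi}
and~\ref{lem:conv}) and by increasing $\alpha$ or $\beta$ (E2). So we may
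assume that the peak is critical and that its rules have ranks exactly
$\alpha$ and $\beta$. Let $L$ be the hot label of the left step.

If $\alpha>0$, then $L$ is a singleton $\{c\}$, and a set is below $L$ only
if all its elements are below $c$. Hence multisteps labelled ${<}L$ use only
ranks ${<}\alpha$, and those labelled ${\le}L$ only ranks ${\le}\alpha$. If
$\alpha=0$, then $L=t$. Multisteps labelled ${\le}L$ are then
$\C$-multisteps from $\C$-reducts of $t$, and from proper reducts if
labelled ${<}L$. The same holds for the right step and $\beta$.

Now split into steps the multisteps in the $\conv$-factors of~\eqref{eq:dd}
and~(oi). This gives the two items, provided that each factor $\approx_0^t$
has an end that is a $\C$-reduct of $t$. For an outer factor, $s$ or $u$ is
such an end. The middle factor has index $0$ only if $\alpha=\beta=0$, and
is then reached from $s$ by ${\approx_0^t}\cdot{\mto_0}$. \qed
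\end{proof}

\begin{lemma}[Deepest redex]\label{lem:main}
If $\Phi\colon t\mto_\alpha s$ and $\Psi\colon t\mto_\beta u$, then
$s\bowtie_{\alpha\beta}^t u$.
\end{lemma}
\begin{proof}
We use lexicographic induction on
\[ \bigl(\,|[\Phi]\cap[\Psi]|,\ |\Phi|+|\Psi|\,\bigr). \]
Both the claim and the measure are symmetric in the two sides. If $\Phi$ is
empty, take $\Psi$ as the second factor of $\bowtie_{\alpha\beta}^t$ and let
the other four be empty, as (E1) and (E2) permit. Otherwise choose a redex
$\psi$ in $\Phi\cup\Psi$ whose position $q$ has maximal length. By symmetry
we may assume $\psi\in\Psi$. As its patterns are disjoint, $\Psi$ does not
cross $q$.

\medskip\noindent\emph{Case 1: $\Phi$ does not cross $q$.}
Cutting both multisteps at $q$ gives peaks
\[
 s_0\mfrom_\alpha t[x]_q\mto_\beta u_0
 \qquad\text{and}\qquad
 s_1\mfrom_\alpha t|_q\mto_\beta u_1
\]
with $s=s_0[x:=s_1]$ and $u=u_0[x:=u_1]$. The first peak has no more overlap
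and fewer redexes, so the claim holds for it by induction. In the second,
all redexes are at the root by the choice of $q$. So the claim holds for it
too, either because its left multistep is empty or by
Lemma~\ref{lem:critical}(1). We conclude by~\eqref{eq:compose}.

\medskip\noindent\emph{Case 2: some $\phi=(p,\ell\to r)\in\Phi$ crosses
$q$.}
Let $t\to t'$ contract $\psi$. Then $\Psi'=\Psi-\{\psi\}$ is a multistep
$t'\mto_\beta u$, and $[\Psi']$ has no position $\ge q$
by~\eqref{eq:convex}. We turn $\Phi$ into a multistep from $t'$ by replacing
$\phi$.

Write $q=po$, rename the variables of $\ell$ apart from $t$, and put
\[ \hat t=\ell[\,t|_q\,]_o , \qquad \hat u=\ell[\,t'|_q\,]_o . \]
Let $Y$ be the set of variables of $\ell$ at positions parallel to $o$. Each
of them occurs exactly once in $\hat t$ and once in $\hat u$, at the same
position. So $t|_p=\hat t\sigma$ and $t'|_p=\hat u\sigma$ for a substitution
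$\sigma$ that is the identity outside $Y$. Since $\hat t$ agrees with $t|_p$
on the function positions of $\ell$, the rule $\ell\to r$ applies at its
root, giving an overlapping peak $\hat s\leftarrow\hat t\to\hat u$. By
Lemma~\ref{lem:critical}(2) there are $\hat w$ and $\Theta$ with
\[
 \hat s\approx_\alpha^{\hat t}\hat w ,\qquad
 \Theta\colon\hat u\mto_\alpha\hat w ,\qquad
 \hat t\tto_\C\hat u\ \text{ if $\alpha=0$.}
\]

By disjointness $\Phi$ does not cross $p$. Cut it there, with upper part
$t[x]_p\mto_\alpha s_0$. A redex of the lower part other than $\phi$ lies at
or below a variable of $\ell$, and that variable is in $Y$ because no redex
is deeper than $q$. These redexes thus form multisteps
$y\sigma\mto_\alpha y\tau$ for $y\in Y$, where $\tau$ is the identity outside
$Y$. By Lemma~\ref{lem:multi}(1) we have $s=s_0[x:=\hat s\tau]$, and
\[
 \Phi'=(\Phi-\{\phi\})\cup p\Theta
 \quad\text{is a multistep}\quad
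 t'\mto_\alpha w, \quad\text{where } w=s_0[x:=\hat w\tau].
\]
By (E1) and Lemma~\ref{lem:conv} we get first
$\hat s\tau\approx_\alpha^{t|_p}\hat w\tau$ and then $s\approx_\alpha^t w$.

A function position of $\hat u$ is a function position of $\ell$ or is
$\ge o$. Hence each position of $[p\Theta]$ is in $[\phi]$ or is $\ge q$. As
$[\Psi']$ has no position $\ge q$,
\[
 [\Phi']\cap[\Psi']\;\subseteq\;([\Phi]\cap[\Psi])-\{q\}.
\]
Since $q\in[\phi]\cap[\psi]$, the induction hypothesis applies and gives
$w\bowtie_{\alpha\beta}^{t'}u$. The superscript matters only if $\alpha=0$
or $\beta=0$. In these cases $t\tto_\C t'$, because $\hat t\tto_\C\hat u$ or
because $\psi$ is a $\C$-redex, respectively. So
$w\bowtie_{\alpha\beta}^t u$ by (E2), and prefixing $s\approx_\alpha^t w$
yields $s\bowtie_{\alpha\beta}^t u$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:hot}]
Label $t\mto_\alpha s$ by $\alpha$ if $\alpha>0$, and by $t$ if $\alpha=0$.
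Order the positive ranks as ordinals, put them above all terms, and order
terms by $\to_\C^+$. This order is well-founded. For a peak
$s\mfrom_\alpha t\mto_\beta u$ with labels $L$ and $K$,
Lemma~\ref{lem:main} gives
\[
 s\approx_\alpha^t s'\mto_\beta s''\approx_\gamma^t
 u''\mfrom_\alpha u'\approx_\beta^t u .
\]
The steps of $\approx_\alpha^t$ can be labelled below $L$ and those of
$\approx_\beta^t$ below $K$, and $\approx_\gamma^t$ is one of these two
relations. If $\beta>0$, then $s'\mto_\beta s''$ has label $K$. If
$\beta=0$, it has label $s'$, which is below $L$ when $\alpha>0$, and equal
to or below $t=K$ when $\alpha=0$. So this multistep either is the $K$-step
of~\eqref{eq:dd} or can be counted as part of the middle conversion. The
same reasoning applies to $u'\mto_\alpha u''$. By Theorem~\ref{thm:dd},
$\mto$ is confluent, and hence so is $\to_\R$. \qed
\end{proof}

\begin{example}
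In Example~\ref{ex:run}, take $t=f(g(a))$,
$\Phi=\{(\varepsilon,\rho_1),(11,\rho_5)\}$ and $\Psi=\{(1,\rho_2)\}$. The
measure is $(1,3)$. The deepest redex is at $11$ and overlaps nothing.
Case~1 cuts it off, leaving a peak from $f(g(x))$ of measure $(1,2)$. Now
the deepest redex is at $1$, which $(\varepsilon,\rho_1)$ crosses. Case~2
passes to $f(i(x))$, with $\Phi'=\{(\varepsilon,\rho_3),(1,\rho_4)\}$ and
$\Psi'$ empty. Substituting back the step that was cut off closes the
original peak by $h(k(g(a)))\mfrom f(i(a))$.
\end{example}

\begin{remark}
Theorem~\ref{thm:dd} is itself a special case of Theorem~\ref{thm:hot}: take
a constant for each object, a named rule for each labelled step, and
$\C=\emptyset$. So every proof of Theorem~\ref{thm:hot} either uses or
reproves it.
\end{remark}

\section{Confluence by counting parallel redexes}
\label{sec:cpcs}

For completeness we show that the criterion on critical-pair-closing
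systems, which goes back to~\cite{OH}, does not need the lattice either. The
induction below is the one of~\cite{HNOO}. We merely run it on parallel
steps, so that counting redexes replaces the appeal to finiteness of
developments. In this section $\C$ need not terminate. Let $\C_d$ be the set
of its duplicating rules, and
${\to_{\C_d/\R}}={\tto_\R}\cdot{\to_{\C_d}}\cdot{\tto_\R}$.

\begin{theorem}[\textnormal{\cite[Theorem~3]{HNOO}}]\label{thm:cpcs}
A left-linear TRS $\R$ is confluent if it has a confluent subsystem $\C$
such that $\to_{\C_d/\R}$ terminates and $s\conv_\C u$ for all critical
pairs $(s,u)$ of $\R$.
\end{theorem}

Write $\pto$ for multisteps whose redexes are at pairwise parallel
positions. We use the parallel moves lemma (cf.~\cite[Section~6.4]{BN}): if
$s\pfrom_\Phi t\pto_\Psi u$ and $[\Phi]\cap[\Psi]=\emptyset$, then
$s\pto_{\Psi'}\cdot\pfrom_{\Phi'}u$, where $\Psi'$ uses only rules of
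$\Psi$, and $|\Phi'|\le|\Phi|$ if no rule of $\Psi$ is duplicating. Indeed,
where one side contracts an outermost redex $\ell\sigma$ of $\Phi\cup\Psi$
to $r\sigma$, the other rewrites inside $\sigma$, giving $\ell\tau$, and
both continue to $r\tau$.

\begin{proof}[of Theorem~\ref{thm:cpcs}]
Let $H(t)$ be the ordinal height of $t$ under $\to_{\C_d/\R}$. No $\R$-step
increases it, and every $\C_d$-step decreases it. Put
${\rightarrowtail}={\tto_\C}\cdot{\pto}$. We show that
\[
 s\pfrom_\Phi t\to_\C^m\cdot\leftarrow_\C^n t'\pto_\Psi u
 \quad\text{implies}\quad
 s\rightarrowtail\cdot\leftarrowtail u
\]
by lexicographic induction on $(H(t),H(t'),|\Phi|+|\Psi|,m+n)$.

Suppose $m>0$, and let the first step $t\to_\C t_1$ contract $\psi$. If
$\psi$ overlaps some $\phi\in\Phi$, let $t\to t_2$ contract $\phi$. Then
$t_2\conv_\C t_1$ by the assumption on critical pairs, so $t_2$ and $t'$ are
$\C$-joinable. As $t_2\pto s$ with one redex fewer, the induction hypothesis
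applies. If there is no overlap, parallel moves give
$s\tto_\C s_1\pfrom_{\Phi'}t_1$, where $H(t_1)<H(t)$ or $|\Phi'|\le|\Phi|$.
As $m$ drops, the induction hypothesis gives
$s_1\rightarrowtail\cdot\leftarrowtail u$, and we prefix $s\tto_\C s_1$. The
case $n>0$ is symmetric.

Suppose $m=n=0$. Without overlap, parallel moves close the peak. Otherwise
contract one redex of an overlapping pair on each side. The two results are
$\C$-joinable and fewer redexes remain, so the induction hypothesis applies.

As $\C$ is confluent, the claim shows that $\rightarrowtail$ has the diamond
property. We conclude by
${\to_\R}\subseteq{\rightarrowtail}\subseteq{\tto_\R}$. \qed
\end{proof}

\section{Conclusion and future work}

Hot-decreasingness reduces to decreasing diagrams by one induction with two
cases. Because the induction always treats a deepest redex, all it needs to
know about multisteps is that they can be cut and composed
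(Lemma~\ref{lem:multi}). We have not formalised the proof; it would be
interesting to see whether it shortens the formalisation of development
closedness in~\cite{KM}. The extensions to commutation and to higher-order
systems proposed in~\cite{HNOO} are not addressed here.

\begin{thebibliography}{99}

\bibitem{BN}
Baader, F., Nipkow, T.: Term Rewriting and All That. Cambridge University
Press (1998)

\bibitem{Felg}
Felgenhauer, B.: Labeling multi-steps for confluence of left-linear term
rewrite systems. In: Proc.\ 4th International Workshop on Confluence (2015)

\bibitem{HNOO}
Hirokawa, N., Nagele, J., van Oostrom, V., Oyamaguchi, M.: Confluence by
critical pair analysis revisited. In: CADE-27. LNCS, vol.~11716,
pp.~319--336 (2019). Extended version: arXiv:1905.11733

\bibitem{Huet}
Huet, G.: Confluent reductions: Abstract properties and applications to term
rewriting systems. J.~ACM \textbf{27}(4), 797--821 (1980)

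\bibitem{KB}
Knuth, D.E., Bendix, P.B.: Simple word problems in universal algebras. In:
Computational Problems in Abstract Algebra, pp.~263--297. Pergamon Press
(1970)

\bibitem{KM}
Kohl, C., Middeldorp, A.: A formalization of the development closedness
criterion for left-linear term rewrite systems. In: CPP 2023, pp.~197--210
(2023)

\bibitem{vO94}
van Oostrom, V.: Confluence by decreasing diagrams. Theor.\ Comput.\ Sci.\
\textbf{126}(2), 259--280 (1994)

\bibitem{vO97}
van Oostrom, V.: Developing developments. Theor.\ Comput.\ Sci.\
\textbf{175}(1), 159--181 (1997)

\bibitem{vO08}
van Oostrom, V.: Confluence by decreasing diagrams, converted. In: RTA 2008.
LNCS, vol.~5117, pp.~306--320 (2008)

\bibitem{OH}
Oyamaguchi, M., Hirokawa, N.: Confluence and critical-pair-closing systems.
In: Proc.\ 3rd International Workshop on Confluence (2014)

\bibitem{SH}
Shintani, K., Hirokawa, N.: Compositional confluence criteria. Log.\ Methods
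Comput.\ Sci.\ \textbf{20}(1), 6:1--6:28 (2024)

\bibitem{Terese}
Terese: Term Rewriting Systems. Cambridge University Press (2003)

\bibitem{WB}
Winkler, F., Buchberger, B.: A criterion for eliminating unnecessary
reductions in the Knuth--Bendix algorithm. In: Colloquium on Algebra,
Combinatorics and Logic in Computer Science, Gy\H{o}r (1983)

\end{thebibliography}

\end{document}
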